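# Compact Integral Drawings of Trees and Outerplanar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integral drawing of a graph is a planar straight-line drawing in which all vertex coordinates and all edge lengths are integers.

Kleber conjectured that every planar graph has such a drawing. This is known for outerplanar graphs, but the proof gives no bound on the size of the grid. Büngener et al. obtained polynomial bounds for two subclasses, trees and cacti.

We show that every $n$-vertex outerplanar graph has an integral drawing on a grid of size $n^{O(1)}\times n^{O(1)}$. For trees, we reduce the grid from $O(n\log n)\times O(n\log n)$ to $O(n)\times O(n)$, which is asymptotically optimal.

## 1. Introduction

A *planar straight-line drawing* places the vertices of a graph at distinct points and represents its edges by segments that meet only at common endpoints. It is *integral* if all vertices lie in $\mathbb Z^2$ and all edges have integer length.

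Harborth conjectured that every planar graph has a planar straight-line drawing with integer edge lengths (see [8]), and Kleber [10] conjectured that it even has an integral drawing. Geelen et al. [6] constructed integral drawings of cubic planar graphs, and Benediktovich [1] treated planar 3-trees. Biedl [2] extended the method of [6] to a class of sparse graphs that contains all outerplanar graphs. Chang and Sun [4] proved Harborth's conjecture for 4-regular planar graphs. Recently, Kintali [9] reduced Kleber's conjecture to a statement about pentagons.

Most of these constructions rely on the density of certain rational points and do not control the denominators. Much less is therefore known about *which planar graphs have integral drawings of polynomial size*. Biedl [2] drew 3-connected cubic planar graphs on an $O(n)\times O(n)$ grid. For unbounded degree, Förster et al. [5] gave polynomial bounds for trees and cacti. Büngener et al. [3] improved the side-length to $O(n\log n)$ for trees and $O(n^2\log n)$ for cacti, and showed that stars need area $\Omega(n^2)$.

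To our knowledge, no polynomial bound was known for outerplanar graphs, or even for a *fan*, that is, a path together with a hub adjacent to all its vertices. Placing the path on a circle around the hub does not work, because a circle of integer radius $N$ centered at a grid point contains only $N^{o(1)}$ grid points.

**Our Contribution:**

We prove that every outerplanar graph has an integral drawing of polynomial size (Theorem 5.4). The exponent is a large absolute constant, which we do not optimize. The main tool is a drawing of a fan whose vertices are values of polynomials of bounded degree, so that denominators do not accumulate along the fan. We also draw every tree on an $O(n)\times O(n)$ grid (Theorem 3.2), which closes the gap left in [3].

Section 2 fixes notation and proves two auxiliary lemmas. Sections 3, 4 and 5 treat trees, weighted fans and outerplanar graphs, respectively. Section 6 lists open problems.

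## 2. Definitions and Preliminaries

We identify the plane with $\mathbb C$, and $\log$ denotes the binary logarithm.

### 2.1. Pythagorean Numbers and Their Cost

A nonzero $z\in\mathbb Q(i)$ is *Pythagorean* if $|z|$ is rational. These numbers form a multiplicative group that is closed under conjugation and contains all nonzero rationals and all nonzero squares. In particular, their directions are dense.

A planar straight-line drawing is *rational* if its vertices lie in $\mathbb Q(i)$ and its edge vectors are Pythagorean. Multiplying by a common denominator of the vertices makes it integral, since a rational square root of an integer is an integer.

A *rotor* is a number $(z/\bar z)^2$ with $0\ne z\in\mathbb Q(i)$. The rotors form a dense subgroup of the unit circle. The identity $(z/\bar z)^2-1=2i\,\mathrm{Im}(z^2)/\bar z^2$ gives the following.

**Observation 1.** *If $p$ is Pythagorean and $\rho\neq1$ is a rotor, then $\rho p$ and $\rho p-p$ are Pythagorean.*

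Given an integer $M\ge2$, the *cost* of $z$ is the least integer $t\ge0$ with $M^tz\in\mathbb Z[i]$, or $\infty$ if there is none. The cost of a sum is at most the maximum of the costs, and the cost of a product is at most their sum. Conjugation preserves cost. Replacing $M$ by a multiple increases no cost, and in this way any fixed finite subset of $\mathbb Q(i)$ can be given cost at most 1. Our $M$ will never depend on the graph.

### 2.2. Gaps and Graded Sequences

**Lemma 2.1.** *Let $Q\ge1$ and $0<\varepsilon\le1$. Consider $k$ disjoint open intervals inside an interval of length $\ell$, none of which contains a fraction with denominator at most $Q$. Their total length is at most*
$$\frac{2k}{\varepsilon Q^2}+2\varepsilon\ell+\frac{6(1+\ln Q)}{Q}.$$

*Proof.* The first term accounts for the points within $1/(\varepsilon Q^2)$ of an end of their interval. Let $s$ be any other point of the intervals. By Dirichlet's approximation theorem, $|s-p/q|<1/(qQ)$ for some $p/q$ with $1\le q\le Q$. This fraction lies outside the interval of $s$, so $q<\varepsilon Q$. For each $q$, at most $\ell q+3$ numerators can occur. Hence these points have measure at most $\sum_{q\le\varepsilon Q}2(\ell q+3)/(qQ)$, which is bounded by the last two terms. ∎

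**Lemma 2.2.** *Let $v_1,\dots,v_m>0$ have sum at most $V$. There are nonnegative integers $e_0=0,e_1,\dots,e_m$ such that*
$$|e_j-e_{j-1}|=1\quad\text{and}\quad e_j\le2+\log(V/v_j)\quad(1\le j\le m),\qquad \sum_{j=0}^m2^{-e_j}\le6.$$

*Proof.* Let $c_0=0$. For $l\geq1$, let $c_l$ be the least integer with $c_l\ge\log(V/v_l)$ and $c_l\equiv l\pmod2$. Put $e_j=\min_l(c_l+|l-j|)$. Then $0\le e_j\le c_j$. Consecutive values differ by at most 1 and have different parity. Finally, $\sum_j2^{-e_j}\le3\sum_l2^{-c_l}\le6$. ∎

## 3. Integral Drawing of Trees

Let $\Delta_h=\{(x,y):0\le x\le y\le h\}$. A rooted tree *fits in* $\Delta_h$ if it has an integral drawing in $\Delta_h$ with its root at the origin. In this section, the *slope* of a point $(x,y)$ is $x/y$.

We give the subtrees disjoint ranges of slopes, roughly in proportion to their sizes, and select a short grid vector in each range. Oikonomou and Symvonis [11] used this technique for monotone drawings. Here the vector must be Pythagorean, and short Pythagorean vectors are unevenly distributed, so some slopes have to be skipped.

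Suppose that the subtrees at the children of the root fit in $\Delta_{h_1},\dots,\Delta_{h_k}$, for integers $1\le h_1\le\dots\le h_k$. For a constant $c\ge8$, put
$$S=\sum_t h_t,\qquad E=\sum_t h_t^{3/4},\qquad H=S+\lceil cE\rceil .$$
Then $S^{3/4}\le E\le S$ and $H\le(c+2)S$.

The function $f(s)=2s/(1-s^2)$ maps $[0,\sqrt2-1]$ onto $[0,1]$, with $2\le f'\le4$. The vector $(2pq,\,q^2-p^2)$ has integer length and slope $f(p/q)$.

**Strategy 1.** *Child $t$ belongs to group $j$ if $16^j\le h_t<16^{j+1}$. In that case put*
$$\varepsilon_j=2^{-j-3},\qquad Q_j=\sqrt{\varepsilon_jH},\qquad u_t=\frac{h_t}{(1-\varepsilon_j)H},$$
*and call the slopes $f(p/q)$ with $0<p/q<\sqrt2-1$ and $1\le q\le Q_j$ admissible for $t$. Starting from $r_0=0$, do the following for $t=1,\dots,k$:*

1. *Let $\sigma_t=\min\{1,\ r_{t-1}/(1-u_t)\}$.*
2. *Let $\tau_t$ be the least admissible slope greater than $\sigma_t$, or $1$ if there is none.*
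3. *Let $r_t=u_t+(1-u_t)\tau_t$.*

Since $h_t^{-1/4}/8\le\varepsilon_j<h_t^{-1/4}/4$, we have $Q_j\ge1$ and $h_t/(1-\varepsilon_j)\le h_t+h_t^{3/4}<H$. Thus $u_t<1$, and $r_{t-1}\le\sigma_t\le\tau_t\le r_t\le1$.

**Lemma 3.1.** *If $c$ is a sufficiently large absolute constant, the tree fits in $\Delta_H$, with a drawing that meets the $y$-axis only at the root.*

*Proof.* We first show that $r_k<1$. Let group $j$ have $k_j\geq1$ children, let $S_j$ be the sum of their values $h_t$, and let $\ell_j$ be the increase of $r$ over the group. We have $r_t-r_{t-1}\le u_t+(\tau_t-\sigma_t)$. The intervals $(\sigma_t,\tau_t)$ of the group are disjoint and contain no admissible slope. Their preimages under $f$ lie in an interval of length at most $\ell_j/2$, so Lemma 2.1 yields
$$\ell_j\le\frac{S_j}{(1-\varepsilon_j)H}+\frac{8k_j}{\varepsilon_j^2H}+4\varepsilon_j\ell_j+\frac{24(1+\ln H)}{\sqrt{\varepsilon_jH}}.$$
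As $\varepsilon_j\le1/8$, it follows that
$$H\ell_j\le S_j+O\Big(\varepsilon_jS_j+k_j\varepsilon_j^{-2}+(1+\ln H)\sqrt{H/\varepsilon_j}\Big),$$
with an implied constant independent of $c$. Summed over the groups, the first two error terms give $O(E)$. The third is bounded by a geometric series and gives $O((1+\ln H)H^{1/2}S^{1/8})=O(H^{3/4})$. Hence $Hr_k\le S+O(c^{3/4}E)$, which is less than $H$ for large $c$.

Consequently each $\tau_t$ is an admissible slope $f(p/q)$, and $(1-u_t)\tau_t>r_{t-1}$. Let $y$ be the largest multiple of $q^2-p^2$ that is at most $H-h_t$. Then
$$y+h_t>H-Q_j^2=(1-\varepsilon_j)H>h_t,$$
so $y>0$. Place child $t$ at $(\tau_ty,y)$, a grid point at integer distance from the origin. Draw its subtree in the translate of $\Delta_{h_t}$ with this apex.

This triangle has height coordinate at most $H$ and meets the edge from the origin only at its apex. With $u=h_t/(y+h_t)<u_t$, its slopes form the interval
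$$[(1-u)\tau_t,\ u+(1-u)\tau_t]\subset(r_{t-1},r_t].$$
These intervals are disjoint and lie in $(0,1)$, which proves the lemma. ∎

**Theorem 3.2.** *Every $n$-vertex tree has an integral drawing on a grid of size $O(n)\times O(n)$.*

*Proof.* Root the tree $T$, and let $h(T)$ be the least positive integer $h$ such that $T$ fits in $\Delta_h$. We use heavy paths [13]. At each non-leaf vertex, one child $x$ with a largest subtree $T_x$ is *heavy*, and the others are *light*.

Consider the path of heavy children from the root. Draw each of its vertices, together with its light subtrees, by Lemma 3.1, using $\Delta_1$ if there are no light subtrees. Stack the resulting triangles along the $y$-axis, each apex at the upper left corner of the previous triangle. The heavy path then runs along the axis, and the drawing is planar and integral. Applying this recursively gives
$$h(T)\le n+c\sum_{x\text{ light}}h(T_x)^{3/4},$$
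where the sum ranges over all light vertices of $T$.

A light subtree is less than half as large as the subtree of its parent. Thus the light subtrees with size in $[2^j,2^{j+1})$ are disjoint, and
$$\sum_{x\text{ light}}|T_x|^{3/4}\le\sum_{j\ge0}\frac n{2^j}\,2^{3(j+1)/4}\le11n.$$
By induction, $h(T)\le An$ for any constant $A$ with $1+11cA^{3/4}\le A$. ∎

Every integral drawing of an $n$-vertex star has area $\Omega(n^2)$ [3], so the theorem is asymptotically optimal.

## 4. Rational Drawing of Weighted Fans

We draw a fan with its hub at $0$ and its path, the *rim*, at points $p_0,\dots,p_k$. The distances from the hub will be products of boundedly many factors, which we change two at a time.

**Lemma 4.1.** *Let $p\ne q$ be rational, and let $\zeta\in\mathbb Q(i)$ lie on the circle with diameter $[p,q]$, with $\mathrm{Re}\,\zeta\neq0$. Then*
$$\zeta^2-pq=(2\zeta-p-q)\,\mathrm{Re}\,\zeta,$$
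*and this number is Pythagorean.*

*Proof.* The equation of the circle is $|\zeta|^2-(p+q)\mathrm{Re}\,\zeta+pq=0$. Together with $\zeta^2+|\zeta|^2=2\zeta\,\mathrm{Re}\,\zeta$, it gives the identity. Moreover, $|2\zeta-p-q|=|p-q|$. ∎

An *exchange* replaces two rational factors $p,q$ of a product by rationals $p',q'$ such that the circles with diameters $[p,q]$ and $[p',q']$ share a point $\zeta\in\mathbb Q(i)$ with $\mathrm{Im}\,\zeta>0$. We call $\zeta$ its *witness*.

**Lemma 4.2.** *For each rational $\kappa\ne0,1$ there are rationals $\lambda\ne\mu$ and non-real $\xi_1,\xi_2\in\mathbb Q(i)$ with the following property. For all rational $a$ and $d\ne0$, both steps of*
$$(a,\ a+d)\to(a+\lambda d,\ a+\mu d)\to(a,\ a+\kappa d)$$
*are exchanges. Up to conjugation, their witnesses are $a+\xi_1d$ and $a+\xi_2d$.*

*Proof.* It suffices to treat $a=0$ and $d=1$. The map $z\mapsto1/z$ sends the circles with diameters $[0,1]$ and $[0,\kappa]$ to the lines $\mathrm{Re}\,z=1$ and $\mathrm{Re}\,z=1/\kappa$. Let $2g$ be the distance between these lines.

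Consider the circles of radii $5g/3$ and $5g/4$ centered at the real point midway between the lines. They meet both lines at heights $\pm4g/3$ and $\pm3g/4$, respectively. At least one of them avoids $0$. Its image under $z\mapsto1/z$ is the required circle with diameter $[\lambda,\mu]$. ∎

Define the *triple* $T(a,b)=(1+a^2)(1+ab)(1+b^2)$, regarded as a product of three factors. These factors are values of the polar form $1+xy$ of $1+x^2$, and the next observation is the usual subdivision rule for polar forms [12].

**Observation 2.** *For rationals $0<a<b<c$, six exchanges transform $T(a,b)$ into $T(b,c)$.*

*Proof.* Apply Lemma 4.2 three times with $\kappa=(c-b)/(a-b)$:

| Factor kept | Factor changed | $d$ |
|---|---|---|
| $1+ab$ | $1+a^2\to1+ac$ | $a(a-b)$ |
| $1+b^2$ | $1+ab\to1+bc$ | $b(a-b)$ |
| $1+bc$ | $1+ac\to1+c^2$ | $c(a-b)$ |

∎

The construction maintains two products of triples. While one is being changed by exchanges, the other cancels the denominators of the rotors that keep the rim moving counterclockwise. A product of $4K$ triples will need $48K$ exchanges and support $K^2$ rotors, so we fix $K=48$.

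**Theorem 4.3.** *There is a constant $\beta\in(0,\pi/8]$ such that, for every rotor $\omega$ with $\theta=\arg\omega\in(0,\beta)$, there are constants $M$ and $A$ with the following property. For all $k\geq1$ and all weights $w_1,\dots,w_k\ge1$ with sum $W$, there are Pythagorean numbers $p_0=1,p_1,\dots,p_k=\omega$ such that:*

1. *$0=\arg p_0<\arg p_1<\dots<\arg p_k=\theta$;*
2. *each $p_t-p_{t-1}$ is Pythagorean and has argument in $[3\beta,\pi-3\beta]$;*
3. *each $p_t-p_{t-1}$ has cost at most $A(1+\log(W/w_t))$.*

*Proof.* Let $L=3K^2$ and write $k=2Lm+r$ with $1\le r\le2L$. The rim will consist of $m$ blocks of $L$ edges, then $r$ middle edges, and then a mirror image of the $m$ blocks. If $m=0$, only the middle edges are needed.

Let $\delta>0$ be a small rational number, depending only on $\omega$. Except in bounds on costs, all implied constants below are absolute.

**Parameters.** For $1\le j\le m$, let $v_j$ be the total weight of block $j$ and its mirror block, and let $v_{m+1}=W$. Apply Lemma 2.2 with $V=2W$. Put $g_j=2^{-e_j}$ and $g_{m+2}=g_{m+1}$.

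We round partial sums as in Gilbert–Moore coding [7]. For $0\le j\le m+2$, round $1+4\sum_{l<j}g_l$ down to a multiple of $g_j$, and let $x_j$ be $\delta$ times the result. Then $\delta\le x_j\le25\delta$. The gap $h_j=x_{j+1}-x_j$ is a multiple of $\delta g_j/2$ between $2\delta g_j$ and $5\delta g_j$. For $0\le j\le m+1$, define
$$y_j=x_j+\frac{h_j}K,\qquad z_j=x_j+\frac{h_j}{K^2},\qquad B_j=T(x_j,y_j)^{2K}\,T(x_j,z_j)^{2K}.$$

**Exchanges of block $j$.** We transform $B_{j-1}B_j$ into $B_{j+1}B_j$, one triple at a time, leaving $B_j$ untouched. By Observation 2, twelve exchanges perform
$$T(x_{j-1},y_{j-1})\to T(y_{j-1},x_{j+1})\to T(x_{j+1},y_{j+1}),$$
and the same holds with $z$ in place of $y$. In total there are $48K=K^2$ exchanges.

All differences between the parameters involved are $\delta g_j$ times numbers from a fixed finite set. Hence the values $\kappa$, and with them the constants $\lambda,\mu,\xi_1,\xi_2$ of Lemma 4.2, belong to a finite set that does not depend on $\delta$, $\omega$ or the weights. In each use of that lemma, $a=1+O(\delta^2)$ and $d=O(\delta h_j)$. For small $\delta$, all factors are therefore positive, and every witness satisfies
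$$\mathrm{Re}\,\zeta>0,\qquad 0<\arg\zeta=O(\delta h_j).\tag{4.1}$$

The vectors $2\zeta-p-q$ and $2\zeta-p'-q'$ of the exchanges lie on finitely many fixed lines through $0$, none of them horizontal. Choose $\beta>0$ so that each of these lines makes an angle of at least $4\beta$ with the real axis. This $\beta$ is an absolute constant, and $\beta\le\pi/8$.

**Rotors of block $j$.** Let $R(x)=\big((1+ix)/(1-ix)\big)^2$. For $s=Ka+b$ with integers $0\le a,b<K$, put
$$\rho_s=R(x_j)^{1-a-b}R(y_j)^aR(z_j)^b,$$
and put $\rho_{K^2}=R(x_{j+1})$. We have $\arg R(x)=4\arctan x$, and the derivative of $\arctan$ is $1+O(\delta^2)$ on $[\delta,25\delta]$. Therefore
$$\arg\rho_s=4\arctan x_j+\frac{4sh_j}{K^2}+O(\delta^2h_j)\qquad(0\le s\le K^2).\tag{4.2}$$

**Vertices of block $j$.** Number the exchanges $s=0,\dots,K^2-1$. Suppose that exchange $s$ changes the product $Fpq$ into $Fp'q'$ and has witness $\zeta$. It contributes the three rim edges
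$$Fpq\,\rho_s\ \longrightarrow\ F\zeta^2\rho_s\ \longrightarrow\ F\bar\zeta^{\,2}\rho_{s+1}\ \longrightarrow\ Fp'q'\rho_{s+1}.\tag{4.3}$$
These paths join up. Block $j$ runs from $B_{j-1}B_jR(x_j)$ to $B_jB_{j+1}R(x_{j+1})$, so the blocks also join up.

All points in (4.3) are Pythagorean. The first and third edge vectors are Pythagorean by Lemma 4.1, and each of these edges increases the argument by $2\arg\zeta>0$. The second edge multiplies by the rotor $(\bar\zeta/\zeta)^2\rho_{s+1}/\rho_s$. By (4.1) and (4.2), this rotor has argument $4h_j/K^2+O(\delta h_j)$, which is positive for small $\delta$. By Observation 1, the second edge vector is Pythagorean too.

**Cost of block $j$.** We have $R(x)^{\pm1}=(1\pm ix)^4/(1+x^2)^2$. The product $F$ contains $B_j$, and $B_j$ contains
$$(1+x_j^2)^{4K}(1+y_j^2)^{2K}(1+z_j^2)^{2K}.$$
This cancels the denominator of every $\rho_s$ with $s<K^2$. The rotor $\rho_{K^2}$ occurs only in the last exchange. By then $4K-1$ triples have been converted, so $F$ also contains $(1+x_{j+1}^2)^2$.

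Thus every vertex of the block is the value at $(x_{j-1},\dots,x_{j+2})$ of one of finitely many fixed polynomials over $\mathbb Q(i)$. For a suitable $M$, depending on $\delta$, its cost is
$$O(1+e_j)=O(1+\log(W/v_j)).$$

**Closing the fan.** For fixed $\delta$, the first vertex $B_0B_1R(x_1)$ takes only finitely many values. Dividing all vertices by it therefore preserves the cost bounds, after enlarging $M$. This gives $p_0=1,\dots,p_{Lm}$. The point $P=p_{Lm}$ is a positive rational times a rotor. It has cost $O(1)$, because $e_{m+1}\le3$. For small $\delta$, we also have $\arg P\le100\delta<\theta/3$. If $m=0$, let $P=1$.

Fix a rotor $\sigma$ with $0<\arg\sigma<\theta/(6L)$, and put
$$p_{Lm+t}=P\sigma^t\quad(0\le t<r),\qquad p_{k-t}=\omega\,\overline{p_t}\quad(0\le t\le Lm).$$
Since $\omega\bar P/P$ is a rotor of argument greater than $\theta/3$, each middle edge multiplies by a rotor of positive argument. The middle vertices have cost $O(1)$. This proves Properties 1 and 3, and shows that all rim vectors are Pythagorean.

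It remains to bound their arguments. By Lemma 4.1, a first or third edge of (4.3), or its mirror image, is parallel to one of the fixed lines or its conjugate, rotated by at most $\theta$. Every other rim edge is a chord of a circle centered at $0$, and is within $\theta$ of vertical. So every rim edge makes an angle of at least $3\beta$ with the real axis. By Property 1, it points upward. This proves Property 2. ∎

A *$\gamma$-pocket* of a segment is a closed isosceles triangle with that segment as its base and with base angles $\gamma$. Let $\mathcal C$ be the closed cone of directions $[2\beta,\pi-2\beta]$.

**Observation 3.** *In Theorem 4.3, erect a $\beta$-pocket on each rim edge, on the side away from the hub. The pocket of $p_{t-1}p_t$ lies between the rays from $0$ through $p_{t-1}$ and $p_t$, and touches them only at these two points. All pockets lie in $\Pi=(1+\mathcal C)\cap(\omega-\mathcal C)$, which shrinks to the point $1$ as $\theta\to0$.*

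*Proof.* Let $a$ be the apex of the pocket. By Property 2, the vectors $a-p_{t-1}$ and $p_t-a$ lie in $\mathcal C$, as do all rim vectors. Both claims follow, since $\theta<\beta$ and $\mathcal C$ is a convex cone of angle less than $\pi$. ∎

## 5. Integral Drawing of Outerplanar Graphs

A *piece* is a triangulated polygon with a distinguished outer edge, its *base*. A single edge counts as a *trivial* piece. The *weight* $|H|$ of a piece $H$ is its number of vertices minus one.

A *core* of a nontrivial piece is a set of triangles that includes the triangle on the base and is connected through shared edges. Every boundary edge of the core, other than the base of $H$, is the base of a possibly trivial *hanging piece*. The weights of the hanging pieces sum to $|H|$.

**Definition 5.1.** A *$(\gamma,\gamma')$-layout* of $H$ is a rational drawing of a core, with the base at $[0,1]$, together with a $\gamma'$-pocket on the base of each nontrivial hanging piece. All triangles and pockets must lie in the $\gamma$-pocket above $[0,1]$. Two of them may meet only in a vertex or edge of $H$ that belongs to both.

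The layout is *cheap* if the base vector of every hanging piece $H'$ has cost at most $A(1+\log(|H|/|H'|))$, for constants $M$ and $A$ independent of $H$.

Whenever we apply Theorem 4.3, the weight of a rim edge is the weight of the piece hanging on it. Our first layout turns an arbitrarily flat pocket into $\beta$-pockets.

**Lemma 5.2.** *For each fixed $\gamma\in(0,\beta]$, every nontrivial piece has a cheap $(\gamma,\beta)$-layout.*

*Proof.* The core consists of all triangles incident to an end of the base. Since Pythagorean directions are dense, we can fix Pythagorean points $w=\frac12+i\eta$ and $w'=w-\varepsilon$, with $\eta,\varepsilon>0$, in the interior of the $\gamma$-pocket. Note that $1-w=\bar w$ and $w-w'$ are Pythagorean.

Draw the triangle on the base as $(0,1,w)$. Draw the next triangle around $0$, if there is one, as $(0,w,w')$. Any remaining triangles around $0$ form a fan, which we draw with rim vertices $w'p_t$, using Theorem 4.3. A second use of the theorem draws any remaining triangles around $1$, with rim vertices $1-\overline{wp_t}$.

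By Observation 3, as $\theta\to0$ the two fans with their pockets converge to the disjoint segments $[0,w']$ and $[1,w]$, and their rims and pockets converge to $w'$ and $w$. The convergence is uniform in the weights. We can therefore fix $\omega$ so that the fans are disjoint and lie in the $\gamma$-pocket.

The line through $0$ and $w'$ separates the first fan from the trapezoid $(0,1,w,w')$. Seen from $w'$, this fan and its pockets lie in the directions $[2\beta+\arg w',\ \pi+\arg w']$, whereas the $\beta$-pocket above $w'w$ lies in the directions $[0,\beta]$. The mirror argument applies at $w$. Hence we have a layout.

Every base vector of a hanging piece is a constant, or a constant times a rim vector of Theorem 4.3 or its conjugate. So the layout is cheap. ∎

Our second layout halves the weights, at the price of flatter pockets.

**Lemma 5.3.** *There is a constant $\gamma\in(0,\beta]$ such that every nontrivial piece $H$ has a cheap $(\beta,\gamma)$-layout whose hanging pieces have weight at most $|H|/2$.*

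*Proof.* Start at the triangle on the base. Repeatedly cross into the heavier of the two pieces on the other sides of the current triangle, until that piece is trivial. The visited triangles form the core. Each hanging piece has weight at most $|H|/2$.

The base, the edges crossed and the final trivial piece form a sequence of edges, each with a left and a right end. Consecutive edges share one end, the *pivot* of the triangle between them. Split the core into maximal *runs* $1,\dots,m$ of triangles with the same pivot. The pivots alternate between left and right, and by symmetry we may assume that the first is on the left.

Let *rung* $0$ be the base, and let rung $j$ be the last edge of the sequence in run $j$. A run has *type 1* if it is a single triangle, and *type 2* otherwise. Let $W_j$ be the total weight hanging on the rim of run $j$.

**Drawing one run.** Fix rotors $\Omega$ and $\omega$ with $0<\arg\omega<\varphi=\arg\Omega<\beta/32$. Fix rationals $\lambda_1,\lambda_2\in[\frac13,\frac12]$ such that $1-\lambda_1\Omega$ and $1-X$ are Pythagorean, where $X=\lambda_2\Omega/\omega$. To find them, intersect the rays from $0$ through $\Omega$ and $\Omega/\omega$ with lines through $1$ in suitable Pythagorean directions.

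The *model triangle* of type $a$ is $(0,1,\lambda_a\Omega)$, with the pivot at $0$. A run of type 1 is drawn as its model triangle. A run of type 2 with $k$ triangles is drawn with the rim
$$1,\quad Xp_0,\quad Xp_1,\quad\dots,\quad Xp_{k-1}=\lambda_2\Omega,$$
where the $p_t$ come from Theorem 4.3.

We claim that a run of type 2 lies in its model triangle, together with its $\gamma$-pockets, if $\gamma$ is small. By Observation 3, all rim edges except the first lie, with their $\beta$-pockets, in the wedge $\arg X\le\arg z\le\varphi$ and in the cone $\lambda_2\Omega-X\mathcal C$. Since $\lambda_2\le\frac12$, the model triangle has an angle less than $\varphi$ at $1$. As $\varphi<\beta$, the cone lies strictly below the line through $1$ and $\lambda_2\Omega$, apart from its apex. In particular, $X$ is interior to the model triangle. A sufficiently flat pocket on $[1,X]$ then lies in the part of the model triangle with $\arg z\le\arg X$. This proves the claim.

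**Lengths of the rungs.** Let $s_0=1$. A run $j$ of type $a$ either *shrinks*, giving $s_j=\lambda_as_{j-1}$, or *grows*, giving $s_j=s_{j-1}/\lambda_a$. All runs with $j\le9$ shrink.

For the later runs, treat each type separately. Let $f_1<\dots<f_r$ be the indices greater than 9 of that type, and let $f_{r+1}=m+1$. Apply Lemma 2.2 with $V=|H|$ and
$$v_l=\sum_{f_l\le j<f_{l+1}}W_j.$$
Run $f_l$ shrinks if $e_l>e_{l-1}$, and grows otherwise.

For $j>9$ we then have $s_j=s_9\lambda_1^{e}\lambda_2^{e'}$, where $e$ and $e'$ are the current terms of the two sequences. They satisfy
$$0\le e,e'\le2+\log(|H|/W_j).\tag{5.1}$$
Bounding each $s_j$ by means of the exponent of its own type gives
$$\sum_{j\ge9}s_j\le12\cdot2^{-9}.\tag{5.2}$$

**Drawing the core.** Draw rung $j$, from left to right, as the vector $s_j\Omega$ for odd $j$ and $s_j$ for even $j$. Rungs $j-1$ and $j$ span a triangle $D_j$ similar to the model triangle of run $j$. Map the drawing of the run into $D_j$ by this similarity, taking the triangles of the run in reverse order if it grows.

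The similarity multiplies vectors, possibly after conjugation, by plus or minus the vector of the longer rung. This multiplier is Pythagorean and, by (5.1), has cost $O(1+\log(|H|/W_j))$. The base vector of a piece $H'$ on the rim of run $j$ therefore has cost
$$O\big(1+\log(|H|/W_j)\big)+O\big(1+\log(W_j/|H'|)\big)=O\big(1+\log(|H|/|H'|)\big).$$
The last rung is a trivial piece and has cost $O(1+\log|H|)$. So the cost condition holds.

**Containment and planarity.** The ends of rung 2 have $x$-coordinates in $[\frac18,\frac12]$. A shrinking run keeps the new rung within the $x$-range of the old one. Each run $j>9$ moves one end by at most $s_{j-1}+s_j$, and by (5.2) these moves sum to less than $\frac1{16}$. Each odd run raises the right end by $s_j\sin\varphi$, and the next run brings the left end to the same height. Also, $\sum_{j\ge1}s_j<2$. Thus all ends of rungs, other than $0$ and $1$, lie in the rectangle
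$$\mathcal R=\left[\tfrac1{16},\tfrac9{16}\right]\times\left[\tfrac13\sin\varphi,\ 2\varphi\right].$$
Since $2\varphi<\frac1{16}\tan\beta$, this rectangle is interior to the $\beta$-pocket of $[0,1]$.

Each union $D_{2l-1}\cup D_{2l}$ is a trapezoid with horizontal top and bottom; the last one may be just a triangle. These trapezoids occupy consecutive horizontal slabs and have finitely many shapes. Pockets of runs of type 2 lie inside their own triangles $D_j$. Pockets of runs of type 1 stand on the legs of the trapezoids. For small $\gamma$, they lie in their own slabs and touch the boundary of the slab only at the ends of the leg.

Finally, each leg lies in $\mathcal R$ or is one of finitely many segments joining $0$ or $1$ to $\mathcal R$. Hence a sufficiently small constant $\gamma$ also keeps these pockets inside the $\beta$-pocket of $[0,1]$. ∎

Alternating the two layouts gives the main result.

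**Theorem 5.4.** *There is an absolute constant $c$ such that every $n$-vertex outerplanar graph has an integral drawing on a grid of side-length at most $n^c$.*

*Proof.* We may assume that $n\ge3$ and, after adding edges, that the graph is a piece. Take $\gamma$ from Lemma 5.3, and fix $M$ and $A$ that serve both Lemma 5.2 and Lemma 5.3.

Given a nontrivial piece $H$, apply Lemma 5.3. In the pocket of each nontrivial hanging piece, insert its layout from Lemma 5.2. If the base is $[p,q]$, the insertion uses the map $z\mapsto p+(q-p)z$ or $z\mapsto p+(q-p)\bar z$. Since $q-p$ is Pythagorean, the drawing stays rational.

The result is a $(\beta,\beta)$-layout. Every hanging piece $H'$ of this layout has weight at most $|H|/2$, and its base vector has cost at most
$$A\big(2+\log(|H|/|H'|)\big)\le3A\log(|H|/|H'|).$$

We now show by induction that every piece $H$ has a rational drawing in the $\beta$-pocket of its base $[0,1]$, in which every outer edge vector has cost at most $3A\log|H|$. This is clear for a trivial piece. Otherwise, insert the drawings of the hanging pieces into the pockets of the layout above. Definition 5.1 ensures planarity. An outer edge of $H$ that belongs to $H'$ has cost at most
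$$3A\log(|H|/|H'|)+3A\log|H'|=3A\log|H|.$$

Every vertex is a sum of outer edge vectors, so it also has cost at most $3A\log n$. The drawing lies in the unit square. Multiplying it by $M^{\lfloor3A\log n\rfloor}\le n^{3A\log M}$ makes it integral. ∎

## 6. Conclusion and Open Problems

Outerplanar graphs have integral drawings of polynomial size, and the worst-case area for trees is $\Theta(n^2)$. Our results do not decide whether a polynomial bound holds for all planar graphs. We leave the following questions open.

1. What is the least exponent in Theorem 5.4? We do not know the answer even for fans.
2. Does $K_{2,n}$ have an integral drawing of polynomial size? This is a natural first case for series-parallel graphs.
3. Does every cactus have an integral drawing on an $O(n)\times O(n)$ grid?
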